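\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}

\title{Overgroups of tensor products of elementary groups\\ and of the elementary group of type \(E_6\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
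We prove the sandwich classification theorem for the subgroups of \(\gl(mn, R)\) containing \(\E(m, R) \otimes \E(n, R)\), where \(m, n \geq 3\) and \(R\) is an arbitrary commutative ring. The same proof classifies the overgroups of \(\E(E_6, R)\) in \(\gl(27, R)\), of \(\E(D_5, R)\) in \(\gl(16, R)\), and of the exterior square of \(\E(n, R)\) for \(n \geq 6\).
\end{abstract}

\section{Introduction}

Aschbacher's theorem \cite{Asch} sorts the maximal subgroups of finite classical groups into the classes \(\mathcal C_1, \ldots, \mathcal C_8\) and \(\mathcal S\). Over a commutative ring these subgroups are no longer maximal. Instead, one expects their overgroups to fall into sandwiches indexed by systems of ideals, the so-called levels. For the class \(\mathcal C_8\), i.\,e. for classical groups inside the general linear group, such theorems were proved by Vavilov and Petrov \cite{VP, Petrov}, among others. Voronetsky \cite{Vor} extended them to all subgroups normalized by an odd elementary unitary group.

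Much less is known for the class \(\mathcal C_4\) of tensor products. Over fields the overgroups were studied by Li \cite{Li}. Over commutative rings Ananyevskiy, Vavilov, and Sinchuk \cite{AVS1, AVS2} attached a triple of ideals to every overgroup \(H\) of \(\E(m, R) \otimes \E(n, R)\), \(m, n \geq 3\). They also formulated the expected answer: \(H\) should normalize the elementary group of this level. As far as we know, this has remained open.

The situation in the class \(\mathcal S\) is similar. Luzgarev \cite{Luz} constructed a series of perfect overgroups of \(\E(E_6, R)\) in \(\gl(27, R)\) and suggested that it is complete. Levels and normalizers for exterior powers were studied by Lubkov and Nekrasov \cite{LN1, LN2}. For exterior squares a standard description is announced in \cite{Lub}, based on the general scheme of \cite{LS}. We compare it with our answer in the last section. In all these problems the hard step is to extract a transvection from an arbitrary matrix.

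Let \(\Phi\) be a root system and \(V = R^d\) be a representation from the following list.
\begin{enumerate}
\item[R1.] \(\Phi = A_{m - 1} + A_{n - 1}\), \(V = R^m \otimes R^n\), \(m \geq n \geq 3\) (the tensor case).
\item[R2.] \(\Phi = A_{n - 1}\), \(V = \bigwedge^2 R^n\), \(n \geq 6\).
\item[R3.] \(\Phi = D_5\), \(V\) is a half-spin representation, \(d = 16\).
\item[R4.] \(\Phi = E_6\), \(V\) is a minimal representation, \(d = 27\).
\end{enumerate}
We write \(\E(R) \leq \gl(d, R)\) for the corresponding elementary group and \(\Phi_i\) for the irreducible components of \(\Phi\). Put \(r_1 = n\), \(r_2 = m\) in the tensor case, and \(r_1 = n - 2\), \(4\), \(6\) in the other three cases. A level \(L\) is a family of ideals \(A\), \(B_i\) of \(R\) such that \(A^2 + r_i A \leq B_i \leq A\). The group \(\E(R, L)\) is generated by \(\E(R)\) and certain elementary transvections with parameters from these ideals, see section 4.

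\begin{theorem*}
Let \(R\) be an arbitrary commutative ring and \(V\) be one of the representations R1--R4. Then for every subgroup \(\E(R) \leq H \leq \gl(d, R)\) there is a unique level \(L\) such that
\[\E(R, L) \leq H \leq \Norm_{\gl(d, R)}(\E(R, L)).\]
\end{theorem*}

No integers are assumed to be invertible, and the case \(m = n\) is included. The proof uses that any two weights of \(V\) differ by at most two roots. It does not cover higher exterior powers or the \(56\)-dimensional representation of \(E_7\).

Our strategy is the one of \cite[sections 9, 11, 12]{Vor}, which builds on \cite{BP}. One localizes and allows only root elements from a small neighborhood of the identity. Conjugation by the whole localized elementary group is continuous, so it may still be used freely, and a transvection found in this way can be pulled back to the original ring. The new ingredient is the local extraction. Our root elements have large residue, so we do not try to reach a parabolic subgroup at once. We lower the rank of a product of two conjugates of root matrices, one unit at a time. A single step uses an elementary matrix that fixes a given vector. This idea belongs to the decomposition of unipotents \cite{SV}, see \cite{LubRev} for bivectors.

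Sections \(2\)--\(4\) contain the notation and the computation of levels. In the tensor case the levels are due to \cite{AVS1, AVS2}; we give a uniform proof. Section \(5\) deals with localization. The theorem is proved in sections \(6\) and \(7\), and section \(8\) lists its special cases.

\section{General notions}

All base rings are commutative with unity. We write \({^g h} = ghg^{-1}\) and \([g, h] = ghg^{-1}h^{-1}\), so \([x, yz] = [x, y] \, {^y [x, z]}\). The normal closure of a subgroup \(F\) in a group \(H\) is \({^H F}\).

Let \(I\) be an ideal of \(R\). The principal congruence subgroup is denoted by \(\gl(d, R, I)\). The group \(\E(d, I)\) is generated by the elementary transvections with parameters in \(I\), and \(\E(d, R, I)\) is its normal closure in \(\E(d, R)\). We need the following known results. In the first three \(d \geq 3\), see \cite{HVZ, SV}.
\begin{enumerate}
\item[G1.] \(\E(d, R)\) is normal in \(\gl(d, R)\) (Suslin's theorem).
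\item[G2.] \([\gl(d, R, I), \E(d, R)] = \E(d, R, I)\).
\item[G3.] \(\E(d, R, I^2) \leq \E(d, I)\).
\item[G4.] Let \(G\) be a split semisimple group scheme over \(R\) whose root system has no components of rank \(1\). The subgroup of \(G(R)\) generated by the unipotent radicals of two opposite Borel subgroups does not depend on their choice \cite[theorem 1]{PS}. Hence it is invariant under all automorphisms of the group scheme \(G\) over \(R\).
\end{enumerate}

\section{Elementary transvections}

Roots have square length \(2\). The set \(\Omega\) of weights of \(V\) is one orbit of the Weyl group, and \((\lambda, \alpha) \in \{0, \pm 1\}\) for \(\lambda \in \Omega\), \(\alpha \in \Phi\). In a weight basis \((v_\lambda)\) the Chevalley generators act by \(e_\alpha v_\lambda = \pm v_{\lambda + \alpha}\) if \((\lambda, \alpha) = -1\), and \(e_\alpha v_\lambda = 0\) otherwise. The group \(\E(R)\) is generated by \(x_\alpha(\xi) = 1 + \xi e_\alpha\), and it is perfect. Put \(\ad_\alpha(y) = e_\alpha y - y e_\alpha\). Let \(\mathfrak e_i\) be the span of \(e_\alpha\) and \(\ad_\alpha(e_{-\alpha})\) for \(\alpha \in \Phi_i\), and let \(\mathfrak e = \sum_i \mathfrak e_i\). These modules are normalized by \(\E(R)\).

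The difference of two distinct weights is either a root or a vector of square length \(4\). In the first case we call the weights \emph{near}. In the second case both the pair of weights and its difference are called \emph{far}. The following properties are read off from the list R1--R4.
\begin{enumerate}
\item[W1.] The Weyl group is transitive on far vectors. Every far vector is a sum \(\alpha + \beta\) of orthogonal roots, and for every such decomposition \(\alpha\) is a sum of two roots orthogonal to \(\beta\).
\item[W2.] For any two near weights there is a weight far from both.
\item[W3.] If \(\kappa \in \Omega\), \(\alpha \in \Phi\), and \((\kappa, \alpha) = 0\), then there is a root \(\gamma\) with \((\gamma, \alpha) = 1\) and \((\kappa, \gamma) = -1\).
\item[W4.] If \(\lambda, \lambda'\) are far, then the number of weights that are far from \(\lambda\) and equal or near to \(\lambda'\) is \(m + n - 3\), \(2n - 7\), \(5\), \(9\) respectively.
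\end{enumerate}

Let \(C = \End(V)\), let \(f_{\lambda\kappa}\) be the matrix units, and \(t_{\lambda\kappa}(\xi) = 1 + \xi f_{\lambda\kappa}\). We apply the words near and far to entries, matrix units, and elementary transvections. There is a grading \(C = \bigoplus C_\nu\), where \(f_{\lambda\kappa} \in C_{\lambda - \kappa}\) and \(C_\nu = 0\) for \(|\nu|^2 > 4\). If \(\nu \neq 0\) and \(\lambda, \lambda + \nu, \kappa, \kappa + \nu \in \Omega\), then \((\lambda - \kappa, \nu) = 0\), hence
\[|\nu|^2 + |\lambda - \kappa|^2 = |\lambda + \nu - \kappa|^2 \leq 4.\]
So \(C_\mu\) is spanned by one matrix unit if \(\mu\) is far.

When a root \(\alpha \in \Phi_i\) is fixed, we put \(\Omega_k = \{\lambda \mid (\lambda, \alpha) = k\}\). We denote by \(V = V_{-1} \oplus V_0 \oplus V_1\) and \(C = C^{(-2)} \oplus \ldots \oplus C^{(2)}\) the corresponding gradings. The set \(\Omega_{-1}\) consists of \(r_i\) weights, which are pairwise near by the inequality above. We will use the following two rules.
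\begin{enumerate}
\item[T1.] If \((\nu, \gamma) = -1\), then \(\ad_\gamma\) maps the matrix units of \(C_\nu\) bijectively to those of \(C_{\nu + \gamma}\), up to signs. For \(y \in C_\nu\) we have \([x_\gamma(s), 1 + y] = 1 + s \ad_\gamma(y)\).
\item[T2.] Identify \(C^{(2)} = e_\alpha \End(V_{-1})\) with \(\Mat(r_i, R)\). Then \(e_\alpha\) is the identity matrix, \(C_\alpha\) is the diagonal, and the off-diagonal entries are far. For distinct \(\lambda, \lambda' \in \Omega_{-1}\) conjugation by \(x_{\lambda' - \lambda}(s)\) becomes conjugation by \(t_{\lambda'\lambda}(\pm s)\).
\end{enumerate}
In T1 the bijection is the reflection in \(\gamma\) applied to both indices, and the products \(y^2\), \(y e_\gamma y\), \(e_\gamma y e_\gamma\) vanish because their weights are too long. In T2 the root \(\lambda' - \lambda\) is orthogonal to \(\alpha\), so \(e_{\lambda' - \lambda}\) commutes with \(e_\alpha\).

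Consider the operators
\[D_\gamma(s) y = {^{x_\gamma(s)} y} - y = s \ad_\gamma(y) - s^2 e_\gamma y e_\gamma.\]
For a decomposition \(\alpha = \alpha_1 + \alpha_2\) into roots let \(T_\alpha(s) = D_{-\alpha_2}(s) D_{-\alpha}(s) D_{-\alpha_1}(s)\). We omit \(s\) if \(s = 1\).

\begin{lemma}\label{Projectors}
The operator \(T_\alpha(s)\) kills \(C_\nu\) if \((\nu, \alpha) < 2\) and maps \(C_\nu\) to \(C_{\nu - 2\alpha}\) otherwise. If \((\nu, \alpha_1) = (\nu, \alpha_2) = 1\), it is a bijection on matrix units up to factors \(\pm s^3\).

For every far vector \(\mu\) there is a sequence of roots \(\gamma_j\) such that the composition of \(D_{\gamma_j}\) is the projection \(C \to C_\mu\), and the composition \(\pi_\mu\) of the maps \(g \mapsto [x_{\gamma_j}(1), g]\) is the identity on \(1 + C_\mu\).
\end{lemma}
\begin{proof}
The product of the three linear terms lowers the degree with respect to \(\alpha\) by \(4\). All other products lower it by more and vanish. If \((\nu, \alpha_1) = (\nu, \alpha_2) = 1\), then T1 applies at each of the three steps.

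Let \(\mu = \alpha + \beta\). By W1 we may build \(T_{\pm\alpha}\) from roots orthogonal to \(\beta\), and \(T_{\pm\beta}\) from roots orthogonal to \(\alpha\). Then \(T_\beta T_\alpha\) kills \(C_\nu\) unless \((\nu, \alpha) = (\nu, \beta) = 2\), i.\,e. unless \(\nu = \mu\). Hence \((T_{-\beta} T_{-\alpha} T_\beta T_\alpha)^2\) is the projection onto \(C_\mu\). Starting from \(C_\mu\), the rule T1 applies at every step, which gives the claim about \(\pi_\mu\).
\end{proof}

\begin{lemma}\label{Graded}
Let \(I\) be an ideal and \(M \leq IC\) be an additive subgroup normalized by \(\E(R)\). Then \(M = \bigoplus_\nu (M \cap C_\nu)\). If all far entries vanish on \(M\), then every element of \(M\) has the form \(\sum_\alpha \xi_\alpha e_\alpha + \delta\), where \(\xi_\alpha \in I\), the matrix \(\delta\) is diagonal, and \(\ad_\alpha(\delta) \in I e_\alpha\) for all \(\alpha\).
\end{lemma}
\begin{proof}
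Let \(y = \sum y_\nu \in M\). Its far components lie in \(M\) by lemma \ref{Projectors}, so we may subtract them. Then \(T_{-\alpha} T_\alpha y = T_{-\alpha} T_\alpha y_\alpha\). This operator acts on \(C_\alpha\) as a signed permutation, so some power of it sends \(y\) to \(y_\alpha\). Thus all \(y_\alpha\) lie in \(M\), and so does \(\delta = y_0\).

Suppose that the far entries vanish on \(M\). By T2 the diagonal matrix \(y_\alpha \in \Mat(r_i, R)\) remains diagonal after conjugation by elementary transvections. Hence it is scalar, and \(M \cap C_\alpha \leq I e_\alpha\). Finally, \(\ad_\alpha(\delta) = D_\alpha \delta \in M \cap C_\alpha\).
\end{proof}

\section{Level groups}

Let \(L = (A, (B_i))\) be a level. Put \(L_{\lambda\kappa} = A\) if \(\lambda, \kappa\) are far, and \(L_{\lambda\kappa} = B_i\) if \(\lambda - \kappa \in \Phi_i\). The elementary level group is
\[\E(R, L) = \langle \E(R),\ t_{\lambda\kappa}(\xi) \mid \lambda \neq \kappa,\ \xi \in L_{\lambda\kappa} \rangle.\]

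\begin{lemma}\label{Level}
For every \(\E(R) \leq H \leq \gl(d, R)\) there is a level \(L = L(H)\) such that \(t_{\lambda\kappa}(\xi) \in H\) iff \(\xi \in L_{\lambda\kappa}\). If \(\nu \neq 0\), then \(H \cap (1 + C_\nu) \leq \E(R, L)\).
\end{lemma}
\begin{proof}
Let \(A_{\lambda\kappa} = \{\xi \mid t_{\lambda\kappa}(\xi) \in H\}\). By T1 we have \(R A_{\lambda\kappa} \leq A_{w\lambda, w\kappa}\) if \(w\) is the reflection in a root \(\gamma\) with \((\lambda - \kappa, \gamma) = \pm 1\). If \(\mu\) is far and \((\mu, \alpha) = 2\), then \(\mu - \alpha\) is a root orthogonal to \(\alpha\). By W1 we get from \(\mu\) to \(\mu - 2\alpha\) in three such steps, as in lemma \ref{Projectors}. By transitivity of the Weyl group, all far \(A_{\lambda\kappa}\) are equal to one ideal \(A\).

Fix \(\alpha \in \Phi_i\) and regard \(M = \{y \in C^{(2)} \mid 1 + y \in H\}\) as an additive subgroup of \(\Mat(r_i, R)\) by T2. It contains the scalars and is normalized by \(\E(r_i, R)\). Conjugating a diagonal element of \(M\) by transvections, we see that it is scalar modulo \(A\). Conjugating \(\xi f_{\lambda\lambda'}\), \(\xi \in A\), by \(t_{\lambda'\lambda}(1)\) and subtracting the off-diagonal entries, we get \(\xi(f_{\lambda'\lambda'} - f_{\lambda\lambda})\). So \(M\) contains every diagonal matrix \(y\) over \(A\) of trace zero, and \(1 + y\) is a product of \(\E(R)\)-conjugates of far transvections from \(H\).

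It follows that \(A_{\lambda + \alpha, \lambda}\) does not depend on \(\lambda\) and lies between \(r_i A\) and \(A\). By T1 it is an ideal \(B_i\) depending only on \(i\), and \(A^2 \leq B_i\) by W2. Finally, every diagonal element of \(M\) is the sum of a scalar, a diagonal matrix over \(A\) of trace zero, and a matrix \(\xi f_{\lambda\lambda} \in M\). This proves the last claim.
\end{proof}

\begin{lemma}\label{LevelGroup}
The group \(\E(R, L)\) has level \(L\), and \({^{\E(R, L)} \E(R)} = \E(R, L)\).
\end{lemma}
\begin{proof}
By T1 every generating transvection is the commutator of some \(x_\gamma(1)\) with another generating transvection. This gives the second claim.

If \(f \in C_\mu\) is a far matrix unit and \((\mu, \gamma) = -1\), then \({^{1 + \xi f} e_\gamma} = e_\gamma - \xi \ad_\gamma(f)\) has a far entry \(\pm\xi\). Since \(\E(R)\) normalizes \(\mathfrak e\), it has level zero. Reducing modulo \(A\), we conclude that all elementary transvections in \(\E(R, L)\) have parameters in \(A\).

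To compute the remaining ideals we may factor out \(A^2\). Then \(\E(R, L) \leq \E(R)(1 + M)\), where
\[M = \{y \in AC \mid \tr(y \mathfrak e_i) \leq B_i \text{ for all } i\}.\]
Suppose that \(t_{\lambda + \alpha, \lambda}(\xi) = (1 + z)(1 + y)\), where \(\alpha \in \Phi_i\), \(1 + z \in \E(R)\), and \(y \in M\). Then \(z \in AC\). Apply lemma \ref{Graded} to the group of all \(z \in AC\) with \(1 + z \in \E(R)\). It is graded and contains no non-zero multiples of far matrix units, so \(z_\alpha \in A e_\alpha\). Hence \(\xi = \pm\tr((z + y) e_{-\alpha}) \in r_i A + B_i = B_i\).
\end{proof}

\begin{lemma}\label{Relative}
If \(B = \bigcap_i B_i \neq 0\), then \(\E(d, R, I) \leq \E(R, L)\) for some ideal \(I \neq 0\).
\end{lemma}
\begin{proof}
We have \(\E(d, B) \leq \E(R, L)\). If \(B^2 \neq 0\), take \(I = B^2\) and use G3. Otherwise take \(I = B\). Every element of \(\E(d, R, B)\) is then \(1 + y\) with \(y \in BC\) and \(\tr(y) = 0\). The diagonal part of \(D_\alpha(\xi f_{\lambda, \lambda + \alpha})\) is \(\pm\xi(f_{\lambda + \alpha, \lambda + \alpha} - f_{\lambda\lambda})\), and any two weights are joined by a chain of near ones. So all such \(1 + y\) lie in \(\E(R, L)\).
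\end{proof}

\section{Localization and root matrices}

In this section \(R\) is a domain with the field of fractions \(K\). A statement holds for \emph{small} \(s\) if it holds for all \(s\) from some non-zero ideal of \(R\). A subgroup \(\Gamma \leq \gl(d, K)\) is called \emph{open} if it contains all \(x_\alpha(s)\) for small \(s\). It is called \emph{large} if it contains all \(t_{\lambda\kappa}(s)\) for small \(s\). If \(K\) is finite, then \(R = K\) and every open subgroup contains \(\E(K)\).

\begin{lemma}\label{Continuity}
Conjugation by \(\E(K)\) preserves the classes of open and of large subgroups. An open subgroup containing a non-trivial far transvection is large.
\end{lemma}
\begin{proof}
For open \(\Gamma\) we have to check that \({^{x_\beta(\xi)} x_\alpha(s)} \in \Gamma\) for fixed \(\xi \in K\) and small \(s\). If \(\alpha \neq -\beta\), this is the Chevalley commutator formula. If \(\alpha = -\beta = \alpha_1 + \alpha_2\), write \(x_\alpha(ss') = [x_{\alpha_1}(\pm s), x_{\alpha_2}(s')]\) and use the previous case. The same argument for the root system \(A_{d - 1}\) applies to large subgroups, since \(\E(K) \leq \E(d, K)\).

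Commuting a non-trivial far transvection with small root elements as in lemma \ref{Level}, we get all far transvections with small parameters. The near ones are their commutators by W2.
\end{proof}

Let \(\Sigma_i\) be the set of \(\E(K)\)-conjugates of \(\xi e_\alpha\) for \(\xi \in K^*\) and \(\alpha \in \Phi_i\). Its elements are called \emph{root matrices}. They have square zero and rank \(r_i\). Put \(r = r_1\), and let \(\Sigma\) be the set of root matrices of rank \(r\). Thus \(\Sigma = \Sigma_1\), except that \(\Sigma = \Sigma_1 \cup \Sigma_2\) if \(m = n\).

In the tensor case \(\Sigma_1\) consists of the matrices \(a\phi \otimes 1\), where \(a\) is a non-zero column, \(\phi\) is a non-zero row, and \(\phi a = 0\). Here we put \(\cN^0 = \{g_1 \otimes g_2 \mid g_1 \in \gl(m, K), g_2 \in \gl(n, K)\}\). Let \(\cN = \cN^0\) if \(m > n\) and \(\cN = \cN^0 \langle \sigma \rangle\) if \(m = n\), where \(\sigma\) swaps the factors. In the cases R2--R4 let \(\cN = \cN^0 = \{g \mid {^g \Sigma} = \Sigma\}\). In all cases \(\E(K) \leq \cN^0\), and \(\cN\) permutes the root matrices. So \(\cN\) normalizes their span \(\mathfrak e\).

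\begin{lemma}\label{TensorRank}
Let \(m = n\) and let \(h \in \cN^0\) be unipotent, but not of the form \(h_1 \otimes 1\) or \(1 \otimes h_2\). Then \(\rk(h - 1) \geq 2n - 2\), with equality iff \(h = (1 + X_1)(1 + X_2)\) for some \(X_i \in \Sigma_i\).
\end{lemma}
\begin{proof}
Write \(h = h_1 \otimes h_2\). Over the algebraic closure \(h_1 = c u_1\) and \(h_2 = c^{-1} u_2\) with unipotent \(u_i \neq 1\). Let \(p_k\) and \(q_k\) be the numbers of Jordan blocks of \(u_1\) and \(u_2\) of size at least \(k\). The fixed space of \(h\) is the space of operators intertwining the dual of \(u_2\) with \(u_1\), so it has dimension \(\sum p_k q_k\). Both \(p\) and \(q\) are partitions of \(n\) other than \((n)\). By the Cauchy--Schwarz inequality the sum is at most \((n - 1)^2 + 1\), with equality iff \(p = q = (n - 1, 1)\). In this case \(\rk(h_1 - c) = 1\). Since \(n \geq 3\), the polynomial \(t - c\) is an invariant factor of \(h_1\), so \(c \in K\).
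\end{proof}

\begin{lemma}\label{Rank}
Suppose that \(Y^2 = 0\), \(\rk Y = r\), and \(1 + Y \in \cN\). If \(m = n = 3\), suppose also that \(1 + Y \in \cN^0\). Then \(Y \in \Sigma\).
\end{lemma}
\begin{proof}
The case \(m = n = 3\) follows from lemma \ref{TensorRank}. In all other cases the number in W4 exceeds \(r\).

Let \(w = 1 + Y\) and suppose that \(Y\) has a non-zero far entry at \((\lambda', \lambda)\). The space \(P = K v_\lambda + \mathfrak e v_\lambda\) has zero coordinates at all weights far from \(\lambda\). Its image \(wP\) contains \(u = w v_\lambda\) and all \(e_\gamma u\). Consider only the coordinates at the weights equal or near to \(\lambda'\). If \(\kappa = \lambda' + \gamma\) is near to \(\lambda'\), then \(e_\gamma u\) has the coordinate \(\pm u_{\lambda'} \neq 0\) at \(\kappa\) and zero at the other ones. Indeed, for such a weight \(\kappa'\) we have \((\kappa' - \gamma, \lambda') \geq (\lambda', \lambda')\), so \(\kappa' - \gamma \in \Omega\) only if \(\kappa' - \gamma = \lambda'\). Thus \(wP\) projects onto all these coordinates. At the weights far from \(\lambda\) the maps \(w\) and \(Y\) agree on \(P\). So W4 gives \(\rk Y > r\), a contradiction.

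The same holds for all \(\E(K)\)-conjugates of \(Y\), hence all of them have the form \(\sum \xi_\gamma e_\gamma + \delta\) from lemma \ref{Graded}. Since \(Y\) is non-zero and nilpotent, some \(\xi_{-\alpha}\) is non-zero. Grade \(V\) and \(C\) by \(\alpha\). The block \(V_1 \to V_{-1}\) of \(Y\) is \(\xi_{-\alpha} e_{-\alpha}\), so it is invertible and has the same rank as \(Y\). Conjugation by \(x_\gamma(t)\) with \((\gamma, \alpha) = 1\) preserves this block and adds \(\pm t \xi_{-\alpha} e_{\gamma - \alpha}\) to the component of degree \(-1\). So we may assume that this component is zero. The equality of ranks now gives \(\im Y = Y V_1 \leq V_1 \oplus V_{-1}\) and, dually, \(Y V_0 = 0\).

Let \(\lambda \neq \lambda'\) lie in \(\Omega_{-1}\) and \(\beta = \lambda' - \lambda\). By W1, \(\alpha = \alpha_1 + \alpha_2\) with \(\alpha_j \perp \beta\), and we may assume that \((\lambda, \alpha_1) = -1\). Then \(\beta\) is also the difference of the weights \(\lambda' + \alpha_1, \lambda + \alpha_1 \in \Omega_0\), where \(Y\) vanishes. Hence \(\xi_\beta = 0\) and \(\ad_\beta(\delta) = 0\). So the diagonal blocks of \(Y\) on \(V_{\pm 1}\) are scalar, and \(Y\) acts on \(V_1 \oplus V_{-1} \cong K^2 \otimes V_{-1}\) as a nilpotent \(2 \times 2\) matrix. It is conjugate to a multiple of \(e_\alpha\) under \(\langle x_{\pm\alpha}(K) \rangle\).
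\end{proof}

\begin{lemma}\label{Killing}
In the cases R2--R4, for every \(X \in \Sigma\) and \(u \in V\) there is \(Z \in \Sigma\) such that \(ZX = 0\) and \(Zu = 0\).
\end{lemma}
\begin{proof}
Assume that \(X = e_\alpha\). We may move \(u\) by \(x_\gamma(t)\) with \((\gamma, \alpha) \geq 0\), since these elements preserve \(\im X = V_1\). If the component of \(u\) in \(V_{-1}\) is zero, take \(Z = X\). Otherwise we make it equal to a basis vector \(v_\lambda\), using the roots from T2. Using \(x_{\kappa - \lambda}(t)\), we remove the coordinates at all \(\kappa \in \Omega_0\) near to \(\lambda\). Now the component in \(V_0\) is supported on the set \(\Omega'\) of weights from \(\Omega_0\) far from \(\lambda\). It suffices to find a root \(\gamma\) with \((\gamma, \alpha) = 1\) that is non-negative on \(\lambda\) and on this support, and to put \(Z = e_\gamma\).

In the case R2 let \(\alpha = \eps_1 - \eps_n\) and \(\lambda = \eps_2 + \eps_n\). Then \(\Omega' = \{\eps_i + \eps_j \mid 3 \leq i < j < n\}\), and \(\gamma = \eps_2 - \eps_n\) works.

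In the case R3 there are no three pairwise far weights, and in the case R4 any three such weights have zero sum. Since \((\lambda, \alpha) = -1\), in both cases the weights from \(\Omega'\) are pairwise near. Their differences are orthogonal to \(\alpha\) and \(\lambda\), so we may shrink the support to one weight \(\kappa\). There are \(12\), respectively \(20\), roots \(\gamma\) with \((\gamma, \alpha) = 1\). Exactly one root in each pair \(\gamma\), \(\alpha - \gamma\) is orthogonal to \(\lambda\), which leaves \(6\), respectively \(10\), roots. If \((\gamma, \kappa) = -1\), then \(\kappa + \gamma \in \Omega_1\). This excludes at most \(4\), respectively \(6\), of them.
\end{proof}

\section{Global extraction of transvections}

In the next section we will show that every open subgroup is either large or contained in \(\cN\) (proposition \ref{Local}). Here we deduce the main theorem from this. The ring \(R\) is again arbitrary. We fix \(\E(R) \leq H \leq \gl(d, R)\) of level \(L = (A, (B_i))\) and put \(B = \bigcap_i B_i\) and \(F = {^H \E(R)}\). The group \(F\) is perfect, and it contains \(\E(R, L)\) by lemma \ref{LevelGroup}.

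\begin{lemma}\label{Reduced}
Suppose that \(R\) is Noetherian with the nilradical \(J\), and that \(B = 0\). Then \(F \leq \E(R) \gl(d, R, J)\).
\end{lemma}
\begin{proof}
Let \(\mathfrak p\) be a minimal prime ideal and \(K\) be the field of fractions of \(R / \mathfrak p\). The image \(\Gamma\) of \(H\) in \(\gl(d, K)\) is open. Suppose that it is large. Then there is \(\eta \notin \mathfrak p\) such that \(\E(d, \eta R) \leq H \gl(d, R, \mathfrak p)\). The ideal \(\mathfrak p\) is the annihilator of some \(s \in R\). The group \(\gl(d, R, \mathfrak p)\) centralizes \(H_s = H \cap \gl(d, R, sR)\), so \(\E(d, \eta R)\) normalizes \(H_s\). Since \(x_\alpha(s) \in H_s\), the rule T1 gives \(t_{\lambda\kappa}(s\eta R) \leq H_s\) for some position \((\lambda, \kappa)\). At most three further commutators with transvections from \(\E(d, \eta R)\) lead to any other position. Hence \(0 \neq s\eta^4 \in B\), a contradiction. By proposition \ref{Local}, \(\Gamma \leq \cN\).

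Let \(G \leq \gl_d\) be the Chevalley--Demazure group scheme of our representation. It is a closed subscheme, smooth over \(\mathbb Z\), and its geometric fibers are generated by the root subgroups. Elements of \(\cN\) permute the root matrices, so they normalize \(G_K\). Since \(G\) is flat and \(R / J\) embeds in the product of the fields \(K\), every element of \(H\) normalizes the group scheme \(G_{R / J}\). By G4 it normalizes \(\E(R / J)\).
\end{proof}

\begin{lemma}\label{Radical}
Suppose that \(I\) is a nilpotent ideal containing \(A\) and that \(F \leq \E(R) \gl(d, R, I)\). Then \(F \leq \E(R) \gl(d, R, A + I^2)\).
\end{lemma}
\begin{proof}
First we show that the far entries of any \(g \in H \cap \gl(d, R, I)\) lie in \(A + I^2\). Fix a far vector \(\mu\). Let \(t \in 1 + IC_\mu\) and \(y \in I^k C\), where \(k \geq 1\). Modulo \(I^{k + 1}\) the group \(1 + I^k C\) is central in \(\gl(d, R, I)\). Hence for any \(t' \in \gl(d, R, I)\)
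\[[x_\gamma(1), t'(1 + y)] \equiv [x_\gamma(1), t'] \, (1 + D_\gamma y),\]
and lemma \ref{Projectors} gives \(\pi_\mu(t(1 + y)) \equiv t(1 + y_\mu) \pmod{I^{k + 1}}\). Start from \(t = 1\) and \(y = g - 1\). By induction, the \(k\)-th iterate \(\pi_\mu^k(g) \in H\) is congruent modulo \(I^{k + 1}\) to an element of \(1 + g_\mu + I^2 C_\mu\). For big \(k\) the congruence is an equality, so \(g_\mu \in (A + I^2) C_\mu\).

Over \(R' = R / (A + I^2)\) the image of \(F\) is \(\E(R')(1 + M)\), where the abelian group \(1 + M\) is the image of \(F \cap \gl(d, R, I)\). The far entries vanish on \(M\). By lemma \ref{Graded} every element of \(1 + M\) is a product of root elements and a diagonal matrix that normalizes all root subgroups. So \(\E(R')\) is normal in the image of \(F\) with an abelian factor-group. This factor-group is trivial, because \(F\) is perfect.
\end{proof}

\begin{theorem}\label{Main}
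For every commutative ring \(R\) and every \(\E(R) \leq H \leq \gl(d, R)\) we have \({^H \E(R)} = \E(R, L(H))\). Moreover, \(L(H)\) is the only level \(L\) such that \(\E(R, L)\) is a normal subgroup of \(H\).
\end{theorem}
\begin{proof}
We have to show that \({^g x_\alpha(\xi)} \in \E(R, L(H))\) for \(g \in H\). Let \(R'\) be the subring generated by \(\xi\) and the entries of \(g^{\pm 1}\). Replacing \(H\) by \(\langle \E(R'), g \rangle\), we may assume that \(R\) is Noetherian. By Noetherian induction we may also assume that the theorem holds for \(R / I\) whenever \(I \neq 0\).

Suppose that \(B \neq 0\), and take \(I\) from lemma \ref{Relative}. Every elementary transvection in the image of \(H\) over \(R / I\) lifts to an elementary transvection in \(H\). Indeed, by T1 it is the image of \(t = [x_\gamma(1), t']\), where \(t\) and \(t'\) are elementary transvections and \(t'c \in H\) for some \(c \in \gl(d, R, I)\). By G2 we have \([x_\gamma(1), t'c] \in t \E(d, R, I)\), so \(t \in H\).

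The induction hypothesis and G1 now give \(F \leq \E(R, L) Z\), where \(Z = \gl(d, R, I) \cap \E(d, R)\). By G2 the group \(Z\) is central in \(\E(d, R)\) modulo \(\E(d, R, I)\). Hence \(F = [F, F] \leq \E(R, L)\).

Suppose that \(B = 0\), so \(A^2 = 0\). By lemma \ref{Reduced} and repeated application of lemma \ref{Radical}, \(F = \E(R)(1 + M)\) for an additive subgroup \(M \leq AC\) normalized by \(\E(R)\). By lemma \ref{Graded} this subgroup is graded. So, by lemma \ref{Level}, \(F\) is generated by \(\E(R, L)\) and some diagonal matrices from \(H\). The same lemma shows that \(\E(R, L)\) is generated by the groups \(H \cap (1 + C_\nu)\), \(\nu \neq 0\), and the diagonal matrices from \(H\) normalize each of them. Since \(F\) is perfect, \(F = \E(R, L)\).

Finally, if \(\E(R, L')\) is normal in \(H\), then \(\E(R, L') = {^H \E(R)} = \E(R, L)\) by lemma \ref{LevelGroup}. The same lemma gives \(L' = L\).
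\end{proof}

\section{Local extraction of transvections}

We return to the notation of section \(5\). In all lemmas below \(\Gamma \leq \gl(d, K)\) is an open subgroup that is not large. By lemma \ref{Continuity} this assumption is preserved under conjugation by \(\E(K)\), and \(\Gamma\) contains no non-trivial far transvections. Put
\[\Sigma_\Gamma = \{{^g X} \mid g \in \Gamma, X \in \Sigma\}.\]
If \(Y \in \Sigma_\Gamma\), then \(1 + sY \in \Gamma\) for small \(s\). Our goal is the equality \(\Sigma_\Gamma = \Sigma\).

For \(X \in \Sigma\) let \(\mathfrak n(X)\) be the space of operators that map each term of the flag \(V \geq \Ker X \geq \im X \geq 0\) into the next one. Thus \(\mathfrak n(e_\alpha) = C^{(1)} \oplus C^{(2)}\).

\begin{lemma}\label{Parabolic}
\(\Gamma \cap (1 + \mathfrak n(X)) \leq \E(K)\) for all \(X \in \Sigma\).
\end{lemma}
\begin{proof}
Assume that \(X = e_\alpha\), and let \(U = \langle x_\gamma(K) \mid (\gamma, \alpha) \geq 1 \rangle\). Note that \(1 + C^{(2)}\) is central in \(1 + \mathfrak n(X)\).

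First let \(u = u_0(1 + z) \in \Gamma\) with \(u_0 \in U\) and \(z \in C^{(2)}\). We claim that \(z \in K e_\alpha\). Otherwise there are roots \(\beta_1, \ldots, \beta_k\) orthogonal to \(\alpha\) such that \(D_{\beta_k}(s) \cdots D_{\beta_1}(s) z\) is a non-zero multiple of a far matrix unit for all \(s \neq 0\). Indeed, if \(z\) has a non-zero far component of weight \(\alpha + \beta\), take \(T_\beta(s)\) built from roots orthogonal to \(\alpha\). If \(z \in C_\alpha\), one root suffices by T2. For \(x = x_{\beta_1}(s)\) we have
\[{^u x} = (1 - D_{\beta_1}(s) z) \; {^{u_0} x},\]
and both \(x\) and \({^{u_0} x}\) lie in \(\Gamma\) for small \(s\). So \(1 + D_{\beta_1}(s) z \in \Gamma\). Commutators with the remaining \(x_{\beta_j}(s)\) give a non-trivial far transvection in \(\Gamma\), a contradiction.

Now let \(u = 1 + y + y' \in \Gamma\), where \(y \in C^{(1)}\) and \(y' \in C^{(2)}\). If \((\gamma, \alpha) = 1\), then \([x_\gamma(s), u] = 1 + s \ad_\gamma(y)\), so \(\ad_\gamma(y) \in K e_\alpha\) by the claim. The same inclusion then holds for each homogeneous component \(y_\nu\).

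If \(\nu\) is a root, take \(\gamma = \alpha - \nu\). By T1 the map \(\ad_\gamma\) is injective on \(C_\nu\), and it sends \(e_\nu\) to \(\pm e_\alpha\). Hence \(y_\nu \in K e_\nu\). Suppose that \(\nu\) is far and \(y_\nu = \xi f_{\lambda\kappa} \neq 0\). One of the weights \(\lambda, \kappa\) lies in \(\Omega_0\). By W3 there is \(\gamma\) with \((\gamma, \alpha) = 1\) and either \((\lambda, \gamma) = -1\) or \((\kappa, \gamma) = 1\); in the second case we subtract the root given by W3 from \(\alpha\). Then \(\ad_\gamma(y_\nu)\) has one or two non-zero entries. This is impossible, since \(e_\alpha\) has \(r \geq 3\) of them.

Thus \(y\) is a linear combination of the \(e_\gamma\) with \((\gamma, \alpha) = 1\). So \(u \in U(1 + C^{(2)})\), and \(u \in U\) by the claim.
\end{proof}

\begin{lemma}\label{Rigidity}
If \(g \in \Gamma\) and \({^g X} \in \Sigma\) for one \(X \in \Sigma\), then \(g \in \cN\).
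\end{lemma}
\begin{proof}
Call two root matrices adjacent if their pair is \(\E(K)\)-conjugate to \((\xi e_\alpha, \zeta e_\gamma)\) with \((\alpha, \gamma) = 1\). Each \(\Sigma_i\) is connected with respect to this relation. Indeed, all \(\xi e_\gamma\) with \(\gamma \in \Phi_i\) lie in one connected component, and every generator of \(\E(K)\) centralizes one of them. So this component is \(\E(K)\)-invariant.

If \(Z\) is adjacent to \(X\), then \(Z \in \mathfrak n(X)\) and \({^g Z} \in \mathfrak n({^g X})\). By lemma \ref{Parabolic}, \(1 + s \, {^g Z} \in \E(K)\) for small \(s\), so \({^g Z} \in \Sigma\) by lemma \ref{Rank}. Hence \({^g \Sigma_i} \subseteq \Sigma\), where \(X \in \Sigma_i\). In the cases R2--R4 it remains to apply the same argument to \(g^{-1}\).

In the tensor case adjacent matrices have zero product, whereas the product of matrices from \(\Sigma_1\) and \(\Sigma_2\) is never zero. So \({^g \Sigma_i} \subseteq \Sigma_j\) for some \(j\). If \(m = n\), we multiply \(g\) by \(\sigma\) on the appropriate sides to get \(i = j = 1\). Then \(g\) normalizes the algebra \(\Mat(m, K) \otimes 1\) generated by \(\Sigma_1\). By the Skolem--Noether theorem, \(g = g_1 \otimes g_2\).
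\end{proof}

\begin{lemma}\label{Transfer}
Let \(Y \in \Sigma_\Gamma\) and \(1 + sY \in \cN\) for small \(s\). Then \(Y \in \Sigma\). In particular, \(Y \in \Sigma_\Gamma\) lies in \(\Sigma\) if for every small \(s\) there is \(Z \in \Sigma\) with \({^{1 + sY} Z} \in \Sigma\).
\end{lemma}
\begin{proof}
The second claim follows from the first one and lemma \ref{Rigidity}. The map \(s \mapsto 1 + sY\) is a homomorphism and \(|\cN : \cN^0| \leq 2\). So lemma \ref{Rank} applies to some non-zero multiple of \(Y\), unless \(m = n = 3\), \(K = \mathbb F_2\), and \(1 + Y \notin \cN^0\).

In this case \(\cN\) is the wreath product of \(\SL(3, \mathbb F_2)\) and a group of order \(2\). The involution \(1 + Y\) is conjugate to \(\sigma\) under \(\cN^0 = \E(K) \leq \Gamma\). So \(\sigma = {^g (1 + X)}\) for some \(g \in \Gamma\) and \(X \in \Sigma\). The simple group \(\Delta = \{t \otimes t \mid t \in \SL(3, \mathbb F_2)\}\) centralizes \(\sigma\). Hence \(g^{-1} \Delta g\) centralizes \(X\) and lies in \(\cN\) by lemma \ref{Rigidity}. Being simple, it lies in \(\cN^0\). The centralizer of \(X\) in \(\cN^0\) is the direct product of a group of order \(8\) and one of the tensor factors, so \(g^{-1} \Delta g\) is this factor. But \(\rk(h - 1)\) is divisible by \(3\) for all \(h\) in a factor, while \(\rk(t \otimes t - 1) = 4\) for a transvection \(t\). This is a contradiction.
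\end{proof}

The next lemma is the main step.

\begin{lemma}\label{Descent}
Let \(X \in \Sigma_1\) and \(Y \in \Sigma_\Gamma\). In the tensor case suppose that \(\rk(YX) \leq m - 2\). Then \(Y \in \Sigma\).
\end{lemma}
\begin{proof}
We fix \(X\) and use induction on \(\rho = \rk(YX)\). Let \(s\) be small and \(w = 1 + sY\). If \(\rho = 0\), then \(w\) fixes \(\im X\) pointwise, so \({^w X} \in \mathfrak n(X)\). By lemmas \ref{Parabolic} and \ref{Rank}, \({^w X} \in \Sigma\). Hence \(Y \in \Sigma\) by lemma \ref{Transfer}.

Let \(\rho > 0\). In the cases R2--R4 take \(v \in \im X\) with \(Yv \neq 0\). By lemma \ref{Killing} some \(Z \in \Sigma\) kills \(\im X\) and \(w^{-1} v\). Then \({^w Z}\) kills both \(v\) and \(\Ker Y \cap \im X\). By induction \({^w Z} \in \Sigma\), and lemma \ref{Transfer} applies.

Consider the tensor case. Note that
\begin{equation}\label{Block}
Y' \in \Sigma_\Gamma \text{ and } \rk(XY'X) < \rho \text{ imply } Y' \in \Sigma.
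\end{equation}
Indeed, \(({^{1 + tY'} X}) X = -t(1 + tY') XY'X\). So \({^{1 + tY'} X} \in \Sigma\) for small \(t\) by induction, and lemma \ref{Transfer} applies.

Write \(X = a\phi \otimes 1\). For a row \(\psi\) of length \(m\) put
\[Y_\psi = (\psi \otimes 1) Y (a \otimes 1) \in \Mat(n, K).\]
Then \(\rk Y_\phi = \rk(XYX) \leq \rho\), and by (\ref{Block}) we may assume that \(Y_\phi \neq 0\). Let \(\chi\) be a non-zero row of \(Y_\phi\). The matrix \(Y(a \otimes 1)\) has rank \(\rho\). So the equations
\[\psi a = 0, \qquad \chi Y_\psi = (\psi \otimes \chi) Y (a \otimes 1) = 0\]
impose at most \(\rho + 1 < m\) linear conditions on \(\psi\). Take a non-zero solution and put \(Z = a\psi \otimes 1 \in \Sigma\). Since \(XZ = ZX = 0\), we have
\[X ({^w Z}) X = -s^2 XYZYX = -s^2 (a \otimes 1) Y_\phi Y_\psi (\phi \otimes 1).\]
Right multiplication by \(Y_\psi\) kills the row \(\chi\) of \(Y_\phi\), so \(\rk(Y_\phi Y_\psi) < \rho\). Thus \({^w Z} \in \Sigma\) by (\ref{Block}), and \(Y \in \Sigma\) by lemma \ref{Transfer}.
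\end{proof}

If \(m = n\), we need both tensor factors to start this induction. Call an element \emph{double} if it equals \((1 + X_1)(1 + X_2)\) with \(X_i \in \Sigma_i \cup \{0\}\).

\begin{lemma}\label{Double}
Let \(m = n\), \(g \in \Gamma\), and let \(Q \neq 1\) be a group of double elements such that \({^g Q} \leq \cN\). Suppose that either \(|Q| > 2\), or \(n = 3\) and \(K = \mathbb F_2\). Then \(g \in \cN\).
\end{lemma}
\begin{proof}
First we find \(1 \neq x \in Q\) with \({^g x} \in \cN^0\). This is clear if \(|Q| > 2\). Otherwise let \(x\) be the non-trivial element. If \({^g x} \notin \cN^0\), then it is conjugate to \(\sigma\). So \(\rk(x - 1) = 3\) and \(x - 1 \in \Sigma\). But then lemma \ref{Transfer} gives \({^g x} \in 1 + \Sigma \subseteq \cN^0\).

Write \(x = (1 + X_1)(1 + X_2)\). If one of \(X_i\) is zero, we are done by lemmas \ref{Rank} and \ref{Rigidity}. Otherwise lemma \ref{TensorRank} gives \({^g x} = (1 + X'_1)(1 + X'_2)\) with \(X'_i \in \Sigma_i\). Let \(\im X'_1 = a \otimes K^n\) and \(\im X'_2 = K^n \otimes b\). The space \(P = \im({^g x} - 1)\) has dimension \(2n - 2\), so it is a hyperplane in \(\im X'_1 + \im X'_2\).

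The operator \(X_1\) commutes with \(x\) and maps \(\im(x - 1)\) into the line \(\im(X_1 X_2)\). Hence \(Y = {^g X_1}\) satisfies \(YP \leq Ku\) for some \(u = a \otimes b' + a' \otimes b \in P\). Choose \(\psi \neq 0\) with \(\psi a = \psi a' = 0\). The root matrix \(Z = a\psi \otimes 1\) kills \(u\) and \(\im X'_1\). So \({^{1 + sY} Z}\) kills \(P \cap \im X'_1\), and \(\rk(({^{1 + sY} Z}) X'_1) \leq 1 \leq n - 2\). By lemma \ref{Descent}, \({^{1 + sY} Z} \in \Sigma\) for small \(s\). Now \(Y \in \Sigma\) by lemma \ref{Transfer}, and \(g \in \cN\) by lemma \ref{Rigidity}.
\end{proof}

\begin{lemma}\label{Vector}
Let \(m = n\) and let \(g \in \Gamma\) fix a non-zero vector \(v = a \otimes b\). Then \(g \in \cN\).
\end{lemma}
\begin{proof}
Choose \(X = a\phi \otimes 1 \in \Sigma_1\) and a column \(b' \notin Kb\). Consider the pairs \(X_1 = a\psi \otimes 1\), \(X_2 = 1 \otimes b\chi\) with \(\psi a = \chi b = 0\) and
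\[(\phi \otimes 1) \, g (X_1 + X_2) g^{-1} (a \otimes b') = 0.\]
They form a vector space of dimension at least \((2n - 2) - n = n - 2\). The map \((X_1, X_2) \mapsto (1 + X_1)(1 + X_2)\) is an injective homomorphism on it. Let \(Q\) be the intersection of the image with \(\Gamma\). It is infinite if \(K\) is infinite, and it has order at least \(|K|^{n - 2}\) otherwise. So \(Q\) satisfies the size condition of lemma \ref{Double}.

Let \(h \in {^g Q}\). It fixes \(v\). The product \(X_1 X_2\) takes values in \(Kv\), and \((\phi \otimes 1) g v = 0\). Hence \((\phi \otimes 1) h\) kills both \(a \otimes b\) and \(a \otimes b'\). In other words, \(Y = h^{-1} X h\) satisfies \(\rk(YX) \leq n - 2\). By lemmas \ref{Descent} and \ref{Rigidity}, \(h \in \cN\). It remains to apply lemma \ref{Double}.
\end{proof}

\begin{prop}\label{Local}
Let \(R\) be a domain with the field of fractions \(K\). Every open subgroup \(\Gamma \leq \gl(d, K)\) is either large or contained in \(\cN\).
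\end{prop}
\begin{proof}
Suppose that \(\Gamma\) is not large, and take \(g \in \Gamma\) and \(X \in \Sigma_1\). In the cases R2--R4, and in the tensor case with \(m \geq n + 2\), lemma \ref{Descent} applies to \({^g X}\). So \(g \in \cN\) by lemma \ref{Rigidity}.

In the remaining cases take a non-zero vector \(v = a \otimes b \in \im X\). Regard \(u = g^{-1} v\) as an \(m \times n\) matrix, so that \((g_1 \otimes g_2) u = g_1 u g_2^{\mathrm T}\). If \(m = n + 1\), there is a row \(\psi \neq 0\) with \(\psi u = 0\). Take \(Z = a'\psi \otimes 1 \in \Sigma\). Then \({^g Z}\) kills \(v\), so \(\rk(({^g Z}) X) \leq n - 1 = m - 2\). We conclude as before.

Finally, let \(m = n\). Choose \(\psi \neq 0\), with \(\psi u = 0\) if \(u\) is singular, and let \(t\) run over the matrices \(1 + a'\psi\) with \(\psi a' = 0\). Consider the elements \(t \otimes 1\) if \(u\) is singular, and \(t \otimes (u^{-1} t^{-1} u)^{\mathrm T}\) otherwise. They form a group of double elements fixing \(u\). Its intersection \(Q\) with \(\Gamma\) has more than two elements. The group \({^g Q}\) fixes \(v\), so it lies in \(\cN\) by lemma \ref{Vector}. By lemma \ref{Double}, \(g \in \cN\).
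\end{proof}

\section{Application to concrete groups}

In the tensor case a level is a triple of ideals such that \(A^2 + nA \leq B_1 \leq A\) and \(A^2 + mA \leq B_2 \leq A\). These are the triples from \cite{AVS1, AVS2}. Theorem \ref{Main} gives the standard description formulated there, for all \(m, n \geq 3\) and all commutative rings.

For \(E_6\) a level is a pair of ideals with \(A^2 + 6A \leq B \leq A\). In particular, if \(6 \in R^*\), then the sandwiches of overgroups of \(\E(E_6, R)\) in \(\gl(27, R)\) correspond bijectively to the ideals of \(R\). This completes the description of overgroups started in \cite{Luz} for this group. For the half-spin representation of \(D_5\) the condition is \(A^2 + 4A \leq B \leq A\).

For exterior squares the condition is \(A^2 + (n - 2)A \leq B \leq A\). In \cite{LN1, Lub} the answer for \(n \geq 6\) is stated in terms of one ideal. One ideal does suffice if \(n - 2 \in R^*\), but in general the second one cannot be dropped. For example, let \(p\) be a prime divisor of \(n - 2\) and \(R = \mathbb F_p[t] / (t^2)\). Then \(L = (tR, 0)\) is a level. By lemma \ref{LevelGroup} the group \(\E(R, L)\) contains non-trivial far transvections and no non-trivial near ones.

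If \(R = K\) is any field, there are only two levels. So in each of the cases R1--R4 an overgroup of \(\E(K)\) either normalizes it or contains \(\SL(d, K)\).

Finally, proposition \ref{Local} also applies to groups that contain only a part of \(\E(R)\). Let \(\Gamma \leq \gl(d, \mathbb Z)\) contain a subgroup of finite index in \(\E(\mathbb Z)\). Then \(\Gamma\) is open. If it is large, it contains \(\E(d, \mathbb Z, I)\) for some \(I \neq 0\) by G3, and this is a congruence subgroup by \cite{BMS}. Hence \(\Gamma\) either normalizes \(\E(\mathbb Q)\) or has finite index in \(\gl(d, \mathbb Z)\).

\end{document}
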